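\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\ba}{\mathbf a}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Lucas quotients, Catalan numbers and Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_n(A,B)$ be the Lucas sequence with integer parameters $A,B$ and discriminant $\Delta=A^2-4B$. Given $\ve>0$, we prove that for large $X$ and $0<|B|\le X$, all but $X^\ve$ of the integers $|A|\le X$ satisfy
\[
u_{p-(\frac{\Delta}{p})}(A,B)\not\equiv0\pmod{p^2}
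\]
for a set of primes $p$ of upper density at least $1-X^{-\eta}$, where $\eta=\eta(\ve)>0$. The result is unconditional, and a version of it holds in intervals of polylogarithmic length. It follows that all but $X^\ve$ of the real quadratic fields with fundamental unit at most $X$ are $p$-rational for infinitely many $p$. For the divisibility of the Catalan sums $\sum_{k=1}^{p-1}C_k/m^k$ by $p^2$ we obtain an exceptional set of polylogarithmic size.
\end{abstract}

\subjclass[2020]{Primary 11B39; Secondary 11A07, 11B65, 11R11}
\maketitle

\section{Introduction}

For $A,B\in\Z$, let $u_n=u_n(A,B)$ and $v_n=v_n(A,B)$ be the solutions of $w_{n+1}=Aw_n-Bw_{n-1}$ with $u_0=0$, $u_1=1$, $v_0=2$ and $v_1=A$. If $\alpha,\beta$ are the roots of $T^2-AT+B$, then
\[
(\alpha-\beta)u_n=\alpha^n-\beta^n\quad\text{and}\quad v_n=\alpha^n+\beta^n.
\]
Put $\Delta=A^2-4B$. Every prime $p\nmid 2B\Delta$ divides $u_{p-(\frac\Delta p)}$, and $u_{p-(\frac\Delta p)}/p$ is the \emph{Lucas quotient}. We call such a prime a \emph{Wieferich prime for $(A,B)$} if it also divides the Lucas quotient. Let $W_{A,B}(x)$ be the number of these primes up to $x$. The pair $(3,2)$ gives the classical Wieferich primes, and $(1,-1)$ gives the Wall--Sun--Sun primes \cite{SS}.

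Z.-W. Sun \cite[Theorem 1.1]{S} found that Lucas quotients govern truncated sums of central binomial coefficients and of the Catalan numbers $C_k=\binom{2k}k/(k+1)$. With $\Delta=m(m-4)$, $p\nmid2m$ and $a\ge1$, he showed that
\begin{equation}\label{sun1}
\sum_{k=0}^{p^a-1}\frac{\binom{2k}k}{m^k}\equiv\leg{\Delta}{p^a}+\leg{\Delta}{p^{a-1}}u_{p-(\frac\Delta p)}(m-2,1)\pmod{p^2}
\end{equation}
and
\begin{equation}\label{sun2}
\sum_{k=1}^{p-1}\frac{C_k}{m^k}\equiv m^{p-1}-1-\frac{m-4}2\left(\leg\Delta p-1+u_{p-(\frac\Delta p)}(m-2,1)\right)\pmod{p^2}.
\end{equation}
For $m=1,2,3$ and $p>3$ the last term of \eqref{sun1} vanishes. Whether it is really present for other $m$ is a question about Wieferich primes.

If $\alpha/\beta$ is not a root of unity, one expects Wieferich primes to be extremely rare. It is already hard to show that infinitely many primes are \emph{not} Wieferich. Silverman \cite{Si} deduced this from the $abc$ conjecture when $\alpha/\beta\in\Q$; see \cite{Ri} for other binary recurrences. Recently Bachmann \cite{B}, using a determinant method of Matsusaka \cite{M}, proved it unconditionally for $(3,2)$, and Ogarko \cite{O} obtained more than a third of the primes in that case. Nishibuchi \cite{N} proved that at least $4.07\%$ of the primes are not Wall--Sun--Sun primes. These proofs depend on special formulae for the two quotients as short harmonic sums.

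Our main theorem requires no such formula, and applies to all Lucas sequences outside a very sparse set. We write $\tau$ for the divisor function and $\pi(x)$ for the number of primes up to $x$.

\begin{theorem}\label{T1}
For every $\ve>0$ there is $c\ge1$ with the following property. Let $X\ge10$ and $0<\delta\le1$, let $B$ be an integer with $0<|B|\le X$, and let $I\subseteq[-X,X]$ be an interval of length $H$. If
\[
\min\{H,x\}\ge\left(\frac{\tau(|B|)\log X}{\delta}\right)^c,
\]
then
\begin{equation}
\#\{A\in I\cap\Z:\ W_{A,B}(x)\ge\delta\pi(x)\}\le H^\ve.
\end{equation}
\end{theorem}

There is no upper bound on $x$, so we may let $x\to\infty$ while the parameters stay fixed.

\begin{corollary}\label{C1}
For every $\ve>0$ there is $\eta>0$ such that the following hold for all large $X$.

{\rm(i)} If $0<|B|\le X$, then all but at most $X^\ve$ integers $|A|\le X$ satisfy $A^2\ne4B$ and
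\[
\liminf_{x\to\infty}\frac{W_{A,B}(x)}{\pi(x)}\le X^{-\eta}.
\]
In particular, for these $A$ the Lucas quotient is nonzero modulo $p$ for infinitely many primes $p$.

{\rm(ii)} Let $x\ge X$. For all but at most $X^\ve$ integers $0<|m|\le X$, we have
\[
\sum_{k=0}^{p^a-1}\frac{\binom{2k}k}{m^k}\not\equiv\leg{m(m-4)}{p^a}\pmod{p^2}\quad\text{for every }a\ge1
\]
at all but at most $X^{-\eta}\pi(x)$ of the primes $p\le x$.
\end{corollary}

Recall that a number field is \emph{$p$-rational} if the Galois group of its maximal pro-$p$ extension unramified outside $p$ is a free pro-$p$ group. Gras \cite{G} conjectured that each number field is $p$-rational for all large $p$. There are $2X+O(\sqrt X)$ real quadratic fields with fundamental unit at most $X$, and we can treat nearly all of them in a weaker sense.

\begin{corollary}\label{C2}
For every $\ve>0$ there is $\eta>0$ such that, for all large $X$, all but at most $X^\ve$ of the real quadratic fields with fundamental unit at most $X$ are $p$-rational for a set of primes $p$ of upper density at least $1-X^{-\eta}$.
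\end{corollary}

\begin{remark}
(i) We do not prove that \emph{every} nondegenerate Lucas sequence has infinitely many non-Wieferich primes, and Theorem \ref{T1} does not decide this for any particular pair $(A,B)$. The exceptional set in the theorem may depend on $x$, which is why the corollaries give upper densities.

(ii) Theorem \ref{T1} is also a local statement. There is an absolute constant $c$ such that, for every large $A$, one of the sequences $u_n(A',1)$ with $A\le A'\le A+(\log A)^c$ has infinitely many non-Wieferich primes.
\end{remark}

By \eqref{sun2}, the Catalan sum is divisible by $p$ whenever $(\frac\Delta p)=1$. For divisibility by $p^2$ we obtain a much smaller exceptional set.

\begin{theorem}\label{T2}
There is an absolute constant $c$ with the following property. Let $X\ge10$, $0<\delta\le1$ and $x\ge(\delta^{-1}\log X)^c$. Then at most $(\delta^{-1}\log X)^c$ integers $0<|m|\le X$ satisfy
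\begin{equation}\label{cat}
\sum_{k=1}^{p-1}\frac{C_k}{m^k}\equiv0\pmod{p^2}
\end{equation}
for $\delta\pi(x)$ or more of the primes $p\le x$ not dividing $m$.
\end{theorem}

\begin{remark}
Exceptions do occur: for $m=1$, the congruence \eqref{cat} holds whenever $p\equiv1\pmod3$. For $m=-1$ and $p>5$, it holds exactly for the Wall--Sun--Sun primes $p\equiv\pm1\pmod5$, by \cite[Corollary 1.1]{S}.
\end{remark}

Both theorems will follow from a result on hypersurfaces. Let $r\ge1$, $B_0,\dots,B_r\in\Z$ and $F\in\Z[t_0,\dots,t_r]$. Put
\[
F_i=\frac{\partial F}{\partial t_i},\qquad \Delta_i=t_i^2-4B_i,\qquad g=F_0\Delta_0\cdots\Delta_r.
\]
Suppose that $F$ is irreducible over $\C$ and does not divide $g$. Let $K$ be the fraction field of $\C[t_0,\dots,t_r]/(F)$, and let $\alpha_i\in\overline K$ be a nonzero root of $T^2-t_iT+B_i$. We call such an $F$ \emph{nonspecial} for $B_0,\dots,B_r$ if $\alpha_0^{e_0}\cdots\alpha_r^{e_r}\notin\C$ for every nonzero $(e_0,\dots,e_r)\in\Z^{r+1}$.

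\begin{theorem}\label{T3}
For every $r\ge1$ there is $c=c(r)$ with the following property. Let $R\ge2$ be an integer, let $F$ be nonspecial for $B_0,\dots,B_r$ and of degree at most $R$, and let $S\subseteq\Z^{r+1}$. Assume that the coefficients of $F$, the numbers $B_i$ and the coordinates of the points of $S$ have absolute value at most $e^R$. For each prime $p$ fix an integer $\kappa_p\equiv1\pmod p$, and let $x\ge R^c$. Suppose that every $\ba=(a_0,\dots,a_r)\in S$ satisfies $F(\ba)=0$, $g(\ba)\ne0$, and
\begin{equation}\label{frob}
F\bigl(\kappa_pv_p(a_0,B_0),\dots,\kappa_pv_p(a_r,B_r)\bigr)\equiv0\pmod{p^2}
\end{equation}
for at least $\pi(x)/R$ primes $p\le x$. Then some nonzero polynomial in $\C[t_1,\dots,t_r]$ of degree at most $R^c$ vanishes on $S$.
\end{theorem}

\begin{remark}
The proof uses Taylor expansions, at the points of $S$, of monomials in the coordinates, in logarithms, and in locally constant copies of the coordinates. Modulo $p$ the copies become $p$th powers of the coordinates, and \eqref{frob} adds one linear relation among the logarithms. This relation forces a large drop in rank even when $p$ is much larger than the order of the expansions. For Theorem \ref{T1} there is no hypersurface in sight, and we produce one from coincidences among sums of exceptional parameters.

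Several ingredients come from earlier work. We follow \cite{M,B} in building a single determinant divisible by many primes. The comparison of a variety with its Frobenius twist modulo $p^2$ goes back to Raynaud \cite{Ra} and Buium \cite{Bu}. Auxiliary polynomials in $t$, $t^p$ and a truncated logarithm were used by Heath-Brown \cite{H}. The denominator estimate in Lemma \ref{size} is a standard device for $G$-functions (cf.\ \cite{CC}). Lemma \ref{const} is a form of the Ostrowski--Kolchin theorem \cite{K}, and Lemma \ref{zero} is modelled on Shidlovskii's lemma \cite{Sh}.
\end{remark}

Section 2 is devoted to Theorem \ref{T3}. The other results are deduced from it in Section 3.

\section{Proof of Theorem \ref{T3}}

We keep the hypotheses of Theorem \ref{T3} and assume $S\ne\emptyset$. Implied constants in this section depend only on $r$.

Let $\ba\in S$, and let $s_1,\dots,s_r$ be indeterminates. As $F_0(\ba)\ne0$, there is a unique $s_0\in\Q[[s_1,\dots,s_r]]$ without constant term such that $F(a_0+s_0,\dots,a_r+s_r)=0$. For $0\le i\le r$ put $d_i=a_i^2-4B_i\ne0$ and
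\begin{equation}\label{Y}
h_i(\sigma)=\frac{2a_i\sigma+\sigma^2}{d_i},\qquad
Y_i(\sigma)=\sqrt{1+h_i(\sigma)}\int_0^\sigma\frac{d\sigma'}{\sqrt{1+h_i(\sigma')}}\in\Q[[\sigma]].
\end{equation}
With $t=a_i+\sigma$ we have
\begin{equation}\label{ode}
Y_i'=1+\frac{t}{t^2-4B_i}Y_i,\qquad Y_i(0)=0.
\end{equation}
Take further indeterminates $y=(y_0,\dots,y_r)$ and $z=(z_1,\dots,z_r)$. Define a homomorphism $\phi_\ba:\C[t_0,\dots,t_r,y,z]\to\C[[s_1,\dots,s_r]]$ by
\[
\phi_\ba(t_i)=a_i+s_i,\qquad\phi_\ba(y_i)=Y_i(s_i),\qquad\phi_\ba(z_j)=a_j.
\]
It maps $F$ to $0$ and $g$ to a unit.

Let $J\ge2$ and $N$ be integers such that
\begin{equation}\label{NJ}
N\ge3rR\rho,\quad\text{where }\rho=J^{2r+1}.
\end{equation}
Consider the $D=N^r\rho$ monomials
\begin{equation}\label{mon}
\prod_{j=1}^rt_j^{\lambda_j}z_j^{\nu_j}\prod_{i=0}^ry_i^{\mu_i}\qquad(0\le\lambda_j<N,\ \ 0\le\mu_i,\nu_j<J).
\end{equation}
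They index the columns of a rational matrix $\mathcal M$. For each $\ba\in S$ and each monomial in $s_1,\dots,s_r$ of total degree less than $N$, the matrix has one row. This row lists the coefficients of that monomial in the images of \eqref{mon} under $\phi_\ba$, and we say that it \emph{belongs to} $\ba$.

\begin{lemma}\label{size}
Each row of $\mathcal M$ has a positive integer multiple whose entries are integers of absolute value at most $\exp(NR^{O(1)}\log J)$.
\end{lemma}

\begin{proof}
Fix $\ba\in S$ and put $b=F_0(\ba)$. Choose $M\ge2e^R+1$, with $\log M\le R^{O(1)}$, which bounds the sum of the absolute values of the coefficients of $F(a_0+s_0,\dots,a_r+s_r)$, viewed as a polynomial in $r+1$ variables.

Apart from $bs_0$, each term of this polynomial is divisible by $s_0^2$ or by some $s_j$ with $j\ge1$. If $|s_0|=1/(2M)$ and $|s_j|\le1/(4M^2)$ for $j\ge1$, these terms contribute at most $1/(4M)<|bs_0|$. By Rouch\'e's theorem, the series $s_0$ is holomorphic on the polydisc $|s_j|\le1/(4M^2)$ and is bounded there by $1/(2M)$. For $|\sigma|\le1/(2M)$ we have $|h_i(\sigma)|\le1/2$ and $|Y_i(\sigma)|\le1$. As $J\le N$, Cauchy's inequalities bound the entries of the rows belonging to $\ba$ by $(4M^2)^NM^{2rN}$.

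Now we estimate denominators. Substitute $s_0=bs_0'$ and $s_j=b^2s_j'$ $(j\ge1)$ in the equation $F=0$ and divide by $b^2$. The result has integer coefficients, and the coefficient of $s_0'$ is $1$. Hence $s_0'\in\Z[[s_1',\dots,s_r']]$. Put
\[
Q=4b^2|d_0\cdots d_r|\quad\text{and}\quad s_j=Q\xi_j\quad(1\le j\le r),
\]
and let $\mathfrak m$ be the ideal $(\xi_1,\dots,\xi_r)$ of $\Z[[\xi_1,\dots,\xi_r]]$. Then $s_i\in4d_i\mathfrak m$ for $0\le i\le r$. We have $h_i(4d_i\sigma)\in4\sigma\Z[\sigma]$ and $(1+4T)^{\pm1/2}\in\Z[[T]]$, so \eqref{Y} gives
\[
Y_i(s_i)=\sum_{n\ge1}\frac{f_{i,n}}n\quad\text{with }f_{i,n}\in\mathfrak m^n.
\]
Therefore each coefficient of degree less than $N$ in the $\xi$-expansion of \eqref{mon} is an integer combination of fractions $1/(n_1\cdots n_l)$ with $l\le(r+1)J$ and $n_1+\dots+n_l<N$. Arranged in decreasing order, the $n_j$ satisfy $n_j\le N/j$. So $n_1\cdots n_l$ divides
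\[
\Pi=\prod_{j\le(r+1)J}\operatorname{lcm}(1,\dots,\lfloor N/j\rfloor),
\]
and $\log\Pi\ll N\log J$ by Chebyshev's estimate. Since $\log Q\le R^{O(1)}$, the multiplier $\Pi Q^N$ has the required property.
\end{proof}

Call a prime $p$ \emph{admissible} for $\ba\in S$ if $p>N$, $p\nmid2g(\ba)$, and \eqref{frob} holds. By the proof just given, the coefficients of degree less than $N$ of $s_0$ and of the $Y_i$ are then $p$-integral.

\begin{lemma}\label{rank}
Let $p$ be a prime. The rows of $\mathcal M$ belonging to the points for which $p$ is admissible have rank at most $R^{O(1)}p^rJ^{2r}$ modulo $p$.
\end{lemma}

\begin{proof}
Let $p$ be admissible for $\ba$. Put $U_i(t)=u_p(t,B_i)$ and $V_i(t)=v_p(t,B_i)$. The formulae for $u_p$ and $v_p$ in terms of the roots give
\[
V_i'=pU_i,\qquad(t^2-4B_i)U_i'+tU_i=pV_i,
\]
and
\[
V_i\equiv t^p,\qquad U_i\equiv(t^2-4B_i)^{(p-1)/2}\pmod p.
\]
Together with \eqref{ode} this yields, for $t=a_i+\sigma$,
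\[
\frac d{d\sigma}\bigl(V_i(t)-pU_i(t)Y_i(\sigma)\bigr)=-p^2\,\frac{V_i(t)Y_i(\sigma)}{t^2-4B_i}.
\]
Integrating up to degree $N-1<p$ introduces no denominator divisible by $p$. Let us work in the free $\Z_{(p)}$-module $\Z_{(p)}[s_1,\dots,s_r]/(s_1,\dots,s_r)^N$, and omit $\phi_\ba$ from the notation. We have shown that
\begin{equation}\label{lift}
V_i(a_i)\equiv V_i(t_i)-pU_i(t_i)y_i\pmod{p^2}.
\end{equation}
The polynomials
\[
G=\frac{F(\kappa_pV_0(t_0),\dots,\kappa_pV_r(t_r))-F^p}p,\qquad G_i=F_i^p\,U_i(t_i)
\]
have integer coefficients and degree at most $Rp$, and they do not depend on $\ba$. Substitute \eqref{lift} into \eqref{frob}, apply Taylor's formula, use $\phi_\ba(F)=0$, and divide by $p$. This gives the first of the congruences
\begin{equation}\label{rel}
G_0y_0\equiv G-\sum_{i=1}^rG_iy_i,\qquad z_j\equiv t_j^p\pmod p.
\end{equation}
The second holds because $s_j^p=0$. Note that $G_0$ is a unit, since $p\nmid g(\ba)$.

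Let $\mathcal R$ be the product of the rings $\mathbb F_p[s_1,\dots,s_r]/(s_1,\dots,s_r)^N$ over all $\ba$ for which $p$ is admissible. The rank in question is the dimension of the span of the monomials \eqref{mon} in $\mathcal R$. It does not change when we multiply them all by the unit $G_0^J$. By \eqref{rel}, each product is represented by a polynomial in $t_0,\dots,t_r,y_1,\dots,y_r$ of degree less than $2J$ in each $y_i$ and of total degree at most $d=(r+R)pJ$ in the $t_i$.

The reduction of $F$ modulo $p$ is nonconstant and vanishes in $\mathcal R$. Modulo its multiples, the polynomials in $t_0,\dots,t_r$ of degree at most $d$ form a space of dimension at most $R\binom{d+r}r$. Hence the rank is at most $R(d+1)^r(2J)^r$.
\end{proof}

We turn to the rank of $\mathcal M$ in characteristic zero. The elements $t_1,\dots,t_r$ form a transcendence basis of $K/\C$. Let $\partial_1,\dots,\partial_r$ be the corresponding derivations, so that $\partial_jt_0=-F_j/F_0$. Extend them to $K[y,z]$ by
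\[
\partial_jy_i=\left(1+\frac{t_iy_i}{\Delta_i}\right)\partial_jt_i,\qquad\partial_jz_l=0.
\]
The map $\phi_\ba$ is defined on the subring generated over $\C$ by the $t_i,y_i,z_j$ and $1/g$. By \eqref{ode}, it carries $\partial_j$ to $\partial/\partial s_j$.

\begin{lemma}\label{const}
Every nonzero $K$-subspace $E$ of $K[y,z]$ which is stable under all the $\partial_j$ contains a nonzero element of $\C[z]$.
\end{lemma}

\begin{proof}
Put $K'=K(\alpha_0,\dots,\alpha_r)$, $w_i=2\alpha_i-t_i$ and $\theta_i=y_i/w_i$. Then $w_i^2=\Delta_i$ and
\[
\partial_j\theta_i=\frac{\partial_jt_i}{w_i}=\frac{\partial_j\alpha_i}{\alpha_i}\in K'.
\]
Order the monomials in $\theta$ and $z$ by total degree and then lexicographically. Choose a nonzero $f\in K'E\subseteq K'[\theta,z]$ with least leading monomial and with leading coefficient $1$. Each $\partial_jf$ lies in $K'E$ and involves only smaller monomials, so $\partial_jf=0$.

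Suppose that $f$ involves $\theta$. Take a suitable coefficient with respect to $z$, and apply suitable operators $\partial/\partial\theta_i$; these commute with the $\partial_j$. We obtain an element $\sum_ic_i\theta_i+h$ killed by every $\partial_j$, where $c_i,h\in K'$ and not all $c_i$ vanish. It follows that $c_i\in\C$ and
\[
\sum_{i=0}^rc_i\frac{d\alpha_i}{\alpha_i}+dh=0.
\]
On a smooth projective model of $K'$, the sum has at most simple poles, whereas a pole of $h$ would give $dh$ a multiple pole. So $h$ is constant. Taking residues, we get $\sum_ic_i\ord_P(\alpha_i)=0$ for every prime divisor $P$. These equations have integer coefficients, so they have a nonzero integer solution $(e_i)$. Then $\prod_i\alpha_i^{e_i}$ has no zeros or poles and is constant. This is impossible, as $F$ is nonspecial.

Thus $f\in K'[z]$, and its coefficients are killed by every $\partial_j$. Hence $f\in\C[z]$, and $f\in K'E\cap K[y,z]=E$.
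\end{proof}

We shall use the following theorem of Waldschmidt \cite{W} and Skoda \cite{Sk}. \emph{If a nonzero polynomial of degree $d$ vanishes to order at least $T\ge1$ at every point of a finite subset of $\C^r$, then some nonzero polynomial of degree at most $rd/T$ vanishes on that subset.}

\begin{lemma}\label{zero}
If $\mathcal M$ has rank less than $D$, then some nonzero polynomial in $\C[t_1,\dots,t_r]$ of degree at most $5r^2R\rho$ vanishes on $S$.
\end{lemma}

\begin{proof}
There is a nontrivial linear combination $P$ of the monomials \eqref{mon} such that $\phi_\ba(P)$ has order at least $N$ for every $\ba\in S$. It is nonzero in $K[y,z]$, because $t_1,\dots,t_r$ are algebraically independent in $K$.

The operators $g\partial_j$ preserve the image of $\C[t_0,\dots,t_r,y,z]$. They do not raise the degree in any $y_i$ or $z_l$, and they raise the total degree in the $t_i$ by at most $\deg g\le3rR$. Let $E$ be the $K$-span of all elements obtained from $P$ by applying these operators repeatedly. Then $E$ is stable under the $\partial_j$, and $n=\dim_KE\le\rho$. The span obtained with at most $l$ operators grows strictly with $l$ until it equals $E$. So $E$ has a basis $P_1,\dots,P_n$, each obtained with fewer than $\rho$ operators. By \eqref{NJ}, each $P_l$ has degree at most $2rN$ in the $t_i$, and each $\phi_\ba(P_l)$ has order at least $N-\rho\ge N/2$.

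By Lemma \ref{const}, $E$ contains a nonzero $f\in\C[z]$, and $\deg f\le rJ$. Take a nonzero $n\times n$ minor $\Lambda\in K$ of the coefficient matrix of $P_1,\dots,P_n$ with respect to $y$ and $z$. Cramer's rule gives
\[
\Lambda f=\Lambda_1P_1+\dots+\Lambda_nP_n\quad\text{in }K[y,z].
\]
Here $\Lambda$ and the $\Lambda_l$ are represented by polynomials in $t_0,\dots,t_r$, with $F\nmid\Lambda$ and $\deg\Lambda\le2r\rho N$. Let $S'$ be the set of $\ba\in S$ with $f(a_1,\dots,a_r)\ne0$. For $\ba\in S'$, the series $\phi_\ba(\Lambda)$ has order at least $N/2$.

Let $\Lambda^*$ be the resultant of $F$ and $\Lambda$ with respect to $t_0$, or $\Lambda$ itself if it does not involve $t_0$. This is a nonzero polynomial in $t_1,\dots,t_r$ of degree at most $2rR\rho N$, and it lies in the ideal $(F,\Lambda)$. Hence it vanishes to order at least $N/2$ at $(a_1,\dots,a_r)$ for every $\ba\in S'$. By the theorem of Waldschmidt and Skoda, a nonzero polynomial in $t_1,\dots,t_r$ of degree at most $4r^2R\rho$ vanishes on $S'$. Its product with $f(t_1,\dots,t_r)$ vanishes on $S$.
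\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix a positive integer $c_1=c_1(r)$ which can serve as the exponent $O(1)$ in Lemmas \ref{size} and \ref{rank}, and such that $2g(\ba)$ has at most $R^{c_1}$ prime factors for each $\ba\in S$. Let $\ell>c_1+2$ be a large integer depending only on $r$, and set
\[
J=4R^{c_1+1+\ell r},\qquad N=\lceil x/R^\ell\rceil.
\]
If $c$ is large in terms of $r$ and $\ell$, then $x\ge R^c$ implies \eqref{NJ}, $N\ge\sqrt x$ and $R^{c_1}\le\pi(x)/(4R)$. Also $5r^2R\rho\le R^c$. By Lemma \ref{zero}, it is enough to show that $\mathcal M$ has rank less than $D$.

Suppose not. Choose $D$ independent rows and clear their denominators as in Lemma \ref{size}. The determinant $\mathcal D$ of the resulting matrix is a nonzero integer. Since $\log D\ll N$ and $\log J\ll\ell R$, we have
\begin{equation}\label{upper}
\log|\mathcal D|\le D\log D+DNR^{c_1}\log J\ll Dx\,\ell R^{c_1+1-\ell}.
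\end{equation}

Chebyshev's estimates give $\pi(N)\ll R^{-\ell}\pi(x)$, so $\pi(N)\le\pi(x)/(4R)$ if $\ell$ is large. Thus every point of $S$ has at least $\pi(x)/(2R)$ admissible primes $p\le x$. Let $D_p$ be the number of chosen rows belonging to points for which $p$ is admissible. Then
\[
\sum_{N<p\le x}D_p\ge\frac{D\pi(x)}{2R}.
\]
For $p\le x\le R^\ell N$, Lemma \ref{rank} shows that these $D_p$ rows have rank at most
\[
R^{c_1+\ell r}N^rJ^{2r}=\frac D{4R}
\]
modulo $p$. Hence $\ord_p\mathcal D\ge D_p-D/(4R)$, and
\begin{equation}\label{lower}
\log|\mathcal D|\ge\log N\sum_{N<p\le x}\ord_p\mathcal D\ge\frac{D\pi(x)\log N}{4R}\gg\frac{Dx}R.
\end{equation}
The implied constants in \eqref{upper} and \eqref{lower} do not depend on $\ell$. Comparing the two bounds gives $1\ll\ell\,2^{c_1+2-\ell}$, which is false for large $\ell$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

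Fix $B\ne0$. For a prime $p\nmid2B$, choose an integer $\kappa_p$ with $\kappa_p(1+B^{p-1})\equiv2\pmod{p^2}$. For $p\mid2B$, put $\kappa_p=1$. In both cases $\kappa_p\equiv1\pmod p$.

\begin{lemma}\label{wief}
Let $p\nmid2B\Delta$ be a prime, and put $\chi=(\frac\Delta p)$. Then
\[
\kappa_pv_p(A,B)\equiv A+\frac{\chi\Delta}{2B^{(1-\chi)/2}}\,u_{p-\chi}(A,B)\pmod{p^2}.
\]
In particular, $\kappa_pv_p(A,B)\equiv A\pmod{p^2}$ if $p$ is a Wieferich prime for $(A,B)$.
\end{lemma}

\begin{proof}
Put $n=p-\chi$ and $\omega=v_n/(2B^{(1-\chi)/2})$. We have $u_n\equiv0$ and $\omega\equiv1\pmod p$; see \cite[Lemma 2.3]{S}. From $v_n^2=4B^n+\Delta u_n^2$ we get $2\omega-1\equiv\omega^2\equiv B^{p-1}\pmod{p^2}$, and so $\kappa_p\omega\equiv1\pmod{p^2}$. The lemma now follows from the identity $2B^{(1-\chi)/2}v_p=Av_n+\chi\Delta u_n$.
\end{proof}

For $a\in\Z$, let $\gamma(a)$ be the ratio of the two roots of $T^2-aT+B$, taken in either order.

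\begin{lemma}\label{indep}
Let $X\ge\max\{10,|B|\}$, and let $\mathcal E$ be a set of integers in $[-X,X]$. There is a subset $\mathcal A\subseteq\mathcal E$ such that the numbers $\gamma(a)$ $(a\in\mathcal A)$ are multiplicatively independent and
\[
|\mathcal E|\ll(|\mathcal A|+1)\,\tau(|B|)\log X,
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
If $T^2-aT+B$ has rational roots, they divide $B$; this happens for at most $2\tau(|B|)$ values of $a$. If $\gamma(a)$ is a root of unity, then $a^2/B\in\{0,1,2,3,4\}$. Discard all these values of $a$.

Let $L$ be a quadratic field. A root of $T^2-aT+B$ which generates $L$ has norm $B$ and absolute value between $(2X)^{-1}$ and $2X$. The field $L$ has at most $\tau(|B|)$ integral ideals of norm $|B|$. It has $O(\log X)$ units with absolute value between $(2X)^{-2}$ and $(2X)^2$, uniformly in $L$. So $L$ arises from $O(\tau(|B|)\log X)$ values of $a$.

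Form $\mathcal A$ by keeping one value of $a$ for each field that occurs. In $\overline\Q^{\,\times}\otimes\Q$, the number $\gamma(a)$ is a nonzero eigenvector for the Galois group, and its character is the quadratic character of its field. Eigenvectors with distinct characters are independent.
\end{proof}

\begin{lemma}\label{nonsp}
Let $\mathcal A\subseteq\Z$ be such that the $\gamma(a)$ $(a\in\mathcal A)$ are multiplicatively independent. Let $F\in\Z[t_0,\dots,t_r]$ be irreducible over $\Q$. Let $S\subseteq\mathcal A^{r+1}$ consist of points with pairwise distinct coordinates at which $F=0$ and $F_0\ne0$. If each coordinate takes more than $r+1$ values on $S$, then $F$ is nonspecial for $B_0=\dots=B_r=B$, and $g$ does not vanish at any point of $S$.
\end{lemma}

\begin{proof}
Since $F$ has a nonsingular rational zero, it is irreducible over $\C$. For $a\in\mathcal A$ we have $\gamma(a)\ne1$, so $a^2\ne4B$. Hence $g$ is nonzero at each point of $S$, and $F\nmid g$.

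Suppose that $\prod_i(\alpha_i^2/B)^{e_i}=\zeta\in\C$ with $e_l\ne0$ for some $l$. The elements $\alpha_i$ and $\alpha_i^{-1}=(t_i-\alpha_i)/B$ are integral over $\C[t_0,\dots,t_r]/(F)$. So evaluation at any $\ba\in S$ extends to the ring that they generate. This gives
\[
\prod_{i=0}^r\gamma(a_i)^{\pm e_i}=\zeta,
\]
with signs depending on $\ba$. Fix $\ba'\in S$, and choose $\ba\in S$ with $a_l\notin\{a_0',\dots,a_r'\}$. Dividing the two equations, we obtain a multiplicative relation in which $\gamma(a_l)$ has exponent $\pm e_l\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We may assume $\ve\le1$. Put
\[
n=\lceil8/\ve\rceil,\qquad Z=\delta^{-1}\tau(|B|)\log X\ge2.
\]
All implied constants below depend only on $\ve$. The constant $c$ is chosen last, large compared with all of them.

Suppose that more than $H^\ve$ integers $A\in I$ satisfy $W_{A,B}(x)\ge\delta\pi(x)$. By Lemma \ref{indep}, they include a set $\mathcal A$ of cardinality $T\ge H^{\ve/2}$ for which the $\gamma(a)$ are multiplicatively independent. By our choice of $c$, each of $H$, $x$ and $T^{1/2}$ exceeds every quantity $Z^{O(1)}$ that occurs below.

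(i) We first find many tuples on a hyperplane. For $1\le j\le n$, call $(a_1,\dots,a_j)\in\mathcal A^j$ \emph{rich} if its entries are distinct and at least $\frac12\delta^n\pi(x)$ primes $p\le x$ are Wieferich for all the pairs $(a_i,B)$. Deleting an entry from a rich tuple leaves a rich tuple.

Let $\sigma_p$ be the proportion of $a\in\mathcal A$ for which $p$ is Wieferich. The mean of $\sigma_p$ over $p\le x$ is at least $\delta$, so by convexity the mean of $\sigma_p^n$ is at least $\delta^n$. The latter is also the mean, over $\mathcal A^n$, of the proportion of primes $p\le x$ that are Wieferich for all entries. The number of rich $n$-tuples is therefore at least
\[
\tfrac12\delta^nT^n-n^2T^{n-1}\ge\tfrac14\delta^nT^n.
\]
Let $M_j$ be the largest number of rich $j$-tuples having the same sum. The sum of $n$ integers from $I$ takes at most $nH+1$ values, and $T^{n/2}\ge H^2$. Hence
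\[
M_1=1,\qquad M_n\ge\frac{\delta^nT^n}{4(nH+1)}\ge T^{n/2}.
\]
So $M_j\ge T^{1/2}M_{j-1}$ for some $j$ with $2\le j\le n$. Let $\Sigma$ be a set of $M_j$ rich $j$-tuples with a common sum $s$. If one coordinate is prescribed, the others form a rich $(j-1)$-tuple with a prescribed sum. Thus
\begin{equation}\label{spread}
\#\{\ba\in\Sigma:a_i=a\}\le T^{-1/2}|\Sigma|\qquad(1\le i\le j,\ a\in\Z).
\end{equation}

(ii) We claim that for each $l=j,j-1,\dots,1$ there is a nonzero complex polynomial $P$ in some $l$ of the $j$ coordinates, of degree at most $Z^{O(1)}$, which vanishes on a set $\Sigma'\subseteq\Sigma$ with $|\Sigma'|\ge Z^{-O(1)}|\Sigma|$. For $l=1$ this contradicts \eqref{spread}, so the claim will prove the theorem.

For $l=j$, take the sum of the coordinates minus $s$. Suppose that the claim holds for some $l\ge2$. Vanishing on $\Sigma'$ imposes linear conditions on the $Z^{O(1)}$ coefficients of $P$, and the coefficients of these conditions are integers of size at most $\exp(Z^{O(1)})$. By Cramer's rule we may assume that $P$ has integer coefficients of size at most $\exp(Z^{O(1)})$.

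Let $\ba\in\Sigma'$. Take a partial derivative of $P$ of least order which is nonzero at $\ba$. It has the form $\partial P'/\partial t_i$, where $P'$ is a derivative of $P$, possibly $P$ itself, with $P'(\ba)=0$. So $P'$ has an irreducible factor $F$ over $\Z$ such that
\[
F(\ba)=0,\qquad\frac{\partial F}{\partial t_i}(\ba)\ne0.
\]
There are only $Z^{O(1)}$ possible pairs $(F,i)$. Hence one pair serves for all points of a set $\Sigma''\subseteq\Sigma'$ with $|\Sigma''|\ge Z^{-O(1)}|\Sigma|$. By Gelfond's inequality for the height of a factor \cite[Lemma 1.6.11]{BG}, the coefficients of $F$ have size at most $\exp(Z^{O(1)})$.

Rename the $l$ coordinates $t_0,\dots,t_r$, where $r=l-1$ and $t_0$ is the former $t_i$. Let $S$ be the projection of $\Sigma''$ to these coordinates. By \eqref{spread}, each coordinate takes at least $T^{1/2}Z^{-O(1)}>n$ values on $S$. So Lemma \ref{nonsp} applies. Moreover, if $p$ is Wieferich for all coordinates of $\ba\in S$, then Lemma \ref{wief} gives
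\[
F\bigl(\kappa_pv_p(a_0,B),\dots,\kappa_pv_p(a_r,B)\bigr)\equiv F(\ba)=0\pmod{p^2},
\]
and there are at least $\frac12\delta^n\pi(x)$ such primes $p\le x$. All the hypotheses of Theorem \ref{T3} now hold with an integer $R\le Z^{O(1)}$. We obtain a nonzero polynomial in $t_1,\dots,t_r$ of degree at most $Z^{O(1)}$ which vanishes on $\Sigma''$. This is the claim for $l-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Apply Theorem \ref{T1} with $\ve/2$ in place of $\ve$ and $2X$ in place of $X$. Take $I=[-2X,2X]$, $\eta=1/(2c)$ and $\delta=X^{-\eta}/2$. Since $\tau(|B|)\log(2X)\le X^{o(1)}$, the hypothesis holds for large $X$ and every $x\ge X$. So for each such $x$, at most $(4X)^{\ve/2}$ integers $A\in I$ have $W_{A,B}(x)\ge\delta\pi(x)$.

The finitely many $A\in I$ with $\liminf W_{A,B}(x)/\pi(x)>X^{-\eta}$ all satisfy this inequality for a single large $x$. At most two integers have $A^2=4B$. This proves (i).

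For (ii), take $B=1$ and $A=m-2$, and discard $m=4$. By \eqref{sun1}, the stated non-congruence holds for every $a$ unless $p$ divides $2m(m-4)$ or is Wieferich for $(m-2,1)$. The first condition excludes only $O(\log X)$ primes, and this is less than $\delta\pi(x)$ for large $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $L$ be a real quadratic field with class number $h$ and fundamental unit $\alpha\le X$. Let $A\le X+1$ and $B=\pm1$ be the trace and norm of $\alpha$. A prime $p\ge5$ not dividing $h$ makes $L$ a $p$-rational field provided that $\alpha$ is not a $p$th power in a completion of $L$ above $p$ \cite[Proposition 4.1]{Gr}.

Let $p\nmid6h\Delta$, and suppose that $\alpha$ is a $p$th power in such a completion. Then so is $\alpha/\beta=\pm\alpha^2$. Thus $(\alpha/\beta)^{p-(\frac\Delta p)}$ is a $p$th power congruent to $1$ modulo $p$, and hence it is congruent to $1$ modulo $p^2$. So $p$ is Wieferich for $(A,B)$. It remains to apply Corollary \ref{C1}(i) to $B=\pm1$, with $\ve/2$ and $X+1$ in place of $\ve$ and $X$.
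\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $m\ne0,4$, and let $p\nmid2\Delta$, where $\Delta=m(m-4)$. If $(\frac\Delta p)=-1$, then \eqref{sun2} shows that the sum in \eqref{cat} is congruent to $m-4$ modulo $p$, so \eqref{cat} fails. If $(\frac\Delta p)=1$, then \eqref{sun2} and Lemma \ref{wief} with $B=\kappa_p=1$ give
\[
m\sum_{k=1}^{p-1}\frac{C_k}{m^k}\equiv m^p-m-\frac\Delta2u_{p-1}(m-2,1)\equiv m^p-v_p(m-2,1)-2\pmod{p^2}.
\]
Take $r=1$, $F=t_0-t_1+2$, $B_0=1$, $B_1=0$ and $\kappa_p=1$. As $v_p(m,0)=m^p$, the congruence \eqref{cat} implies \eqref{frob} at the point $\ba=(m-2,m)$. At this point $F(\ba)=0$ and $g(\ba)=m^3(m-4)\ne0$. The polynomial $F$ is nonspecial, because $\alpha_0$ is transcendental over $\C$ and $\alpha_1=t_1=(\alpha_0+1)^2/\alpha_0$.

Let $S$ consist of the points $(m-2,m)$ for the integers $m\ne4$ counted in the theorem. Only $O(\log X)$ primes divide $2\Delta$. So, if $c$ is large, each point of $S$ satisfies \eqref{frob} for at least $\frac12\delta\pi(x)$ primes $p\le x$. Theorem \ref{T3} with $R=\lceil2\delta^{-1}\log X\rceil$ shows that these integers $m$ are roots of a nonzero polynomial in one variable of degree at most $R^{O(1)}$. The required bound follows.
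\end{proof}

\begin{thebibliography}{BG}

\bibitem[B]{B} H. Bachmann, \emph{There are infinitely many non-Wolstenholme and non-Wieferich primes}, preprint, arXiv:2612.09531.

\bibitem[BG]{BG} E. Bombieri and W. Gubler, \emph{Heights in Diophantine Geometry}, Cambridge Univ. Press, Cambridge, 2006.

\bibitem[Bu]{Bu} A. Buium, \emph{Geometry of $p$-jets}, Duke Math. J. \textbf{82} (1996), 349--367.

\bibitem[CC]{CC} D. V. Chudnovsky and G. V. Chudnovsky, \emph{Applications of Pad\'e approximations to the Grothendieck conjecture on linear differential equations}, Lecture Notes in Math. 1135, Springer, Berlin, 1985, pp.~52--100.

\bibitem[G]{G} G. Gras, \emph{Les $\theta$-r\'egulateurs locaux d'un nombre alg\'ebrique: conjectures $p$-adiques}, Canad. J. Math. \textbf{68} (2016), 571--624.

\bibitem[Gr]{Gr} R. Greenberg, \emph{Galois representations with open image}, Ann. Math. Qu\'ebec \textbf{40} (2016), 83--119.

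\bibitem[H]{H} D. R. Heath-Brown, \emph{An estimate for Heilbronn's exponential sum}, Analytic Number Theory, Vol.~2, Progr. Math. 139, Birkh\"auser, Boston, 1996, pp.~451--463.

\bibitem[K]{K} E. R. Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[M]{M} T. Matsusaka, \emph{One of the numbers $Z_{\mathcal A}(3)$ and $Z_{\mathcal A}(5)$ is non-zero}, preprint, arXiv:2611.36287.

\bibitem[N]{N} Y. Nishibuchi, \emph{Infinitude of non-Wall-Sun-Sun primes: At least $4.07\%$ of primes are non-Wall-Sun-Sun primes}, preprint, arXiv:2612.24870.

\bibitem[O]{O} V. Ogarko, \emph{More than one third of primes are non-Wieferich}, preprint, arXiv:2612.36233.

\bibitem[Ra]{Ra} M. Raynaud, \emph{Courbes sur une vari\'et\'e ab\'elienne et points de torsion}, Invent. Math. \textbf{71} (1983), 207--233.

\bibitem[Ri]{Ri} P. Ribenboim, \emph{On square factors of terms of binary recurring sequences and the ABC conjecture}, Publ. Math. Debrecen \textbf{59} (2001), 459--469.

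\bibitem[Sh]{Sh} A. B. Shidlovskii, \emph{Transcendental Numbers}, de Gruyter, Berlin, 1989.

\bibitem[Si]{Si} J. H. Silverman, \emph{Wieferich's criterion and the $abc$-conjecture}, J. Number Theory \textbf{30} (1988), 226--237.

\bibitem[Sk]{Sk} H. Skoda, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ et applications arithm\'etiques}, Lecture Notes in Math. 578, Springer, Berlin, 1977, pp.~314--323.

\bibitem[SS]{SS} Z.-H. Sun and Z.-W. Sun, \emph{Fibonacci numbers and Fermat's last theorem}, Acta Arith. \textbf{60} (1992), 371--388.

\bibitem[S]{S} Z.-W. Sun, \emph{Binomial coefficients, Catalan numbers and Lucas quotients}, Sci. China Math. \textbf{53} (2010), 2473--2488.

\bibitem[W]{W} M. Waldschmidt, \emph{Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables (II)}, Lecture Notes in Math. 578, Springer, Berlin, 1977, pp.~108--135.

\end{thebibliography}

\end{document}
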